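# Streaming verification of matrix products and the exponent of matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daruki, Thaler and Venkatasubramanian showed that the product of streamed $k\times n$ and $n\times k'$ matrices can be verified in space $O(v)$ with a proof of length $O(kk'h)$, whenever $hv\ge n$. This exceeds the known lower bound by a factor $\mu=\min(k,k',h)$. We reduce the factor to $\mu^{1/4+\varepsilon}$ for all parameters, and obtain the optimal exponent in a large range. We then prove that no algebraic verifier can do better than our method until the proof is long enough to repeat the input. This determines the optimal algebraic tradeoff in terms of the rectangular matrix multiplication exponents. In particular, algebraic verifiers can close the gap everywhere if and only if $\omega=2$. Finally, a non-algebraic scheme for integer matrices is optimal in a further range.

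## 1. The problem and the results

A stream of additive updates, in arbitrary order, defines $A\in F^{k\times n}$ and $B\in F^{n\times k'}$. A verifier with private randomness and $V$ words of memory reads the stream. It then reads $H$ words of *help* from a prover. The help includes a claimed product $\hat C$, so $H\ge kk'$. Over a finite field, a word has $O(\log(|F|nkk'))$ bits.

Such a protocol is a *scheme* if, on every stream:

- some help with $\hat C=AB$ is accepted with probability at least $2/3$;
- every help with $\hat C\ne AB$ is accepted with probability at most $1/3$.

To compare exponents, we fix $a,c>0$ and $0<b\le1$, and put

$$k=\lceil n^a\rceil,\qquad h=\lceil n^b\rceil,\qquad k'=\lceil n^c\rceil,\qquad v=\lceil n^{1-b}\rceil. \tag{1}$$

Write $L(a,b,c)=\max(a+b,\ b+c,\ a+c)$.

### Previous results

Building on schemes for inner products [CCMT14] and matrix–vector products [CMT13], Daruki, Thaler and Venkatasubramanian [DTV15, Theorem 3.1] obtained

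$$H=O(kk'h),\qquad V=O(v)\qquad\text{whenever }hv\ge n.$$

They also showed that help times space, measured in bits, is $\Omega((k+k')n)$. Cormode and Hickey [CH18] obtained $V=O(1)$ and $H=O(kn+k'n+kk')$ by having the prover repeat the input.

To my knowledge, these are the best previous bounds. For space $O(v)$ and fields of polynomial size, they place the exponent of $H$ between

$$L(a,b,c)\qquad\text{and}\qquad \min\{a+b+c,\ L(a,1,c)\}.$$

Let $\omega_F(a,b,c)$ be the infimum of all $\gamma$ such that multiplying an $\lceil n^a\rceil\times\lceil n^b\rceil$ matrix by an $\lceil n^b\rceil\times\lceil n^c\rceil$ matrix has tensor rank $O(n^\gamma)$ over $F$. Put $\omega=\omega_{\mathbb C}(1,1,1)$.

For numerical values we use the following bound. It is due to OpenAI [OAI26] for square matrices and Uznański [Uzn26] for rectangular ones, and was proved over every field in [ABZ26, Theorem 1.2]. If $x\ge y\ge z$ are $a,b,c$ in sorted order, then

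$$\omega_F(a,b,c)\le\bar\omega(a,b,c):=\begin{cases}x+y&\text{if }1/z\ge 1/x+1/y,\\[2pt] \dfrac{(xy+yz+zx)^2}{4xyz}&\text{otherwise.}\end{cases}\tag{2}$$

In particular $\bar\omega(1,1,1)=9/4$. Our statements in terms of $\omega_F$ do not depend on (2).

### New results

**Theorem 1.** Fix $\varepsilon>0$, and let $F$ be a finite field or $\mathbb C$. There are schemes with space $O(v)$, perfect completeness, soundness error at most $1/n$, and the following help.

(a) For all $k,k',h,v$ with $h\le n\le hv$, and with $\mu=\min(k,k',h)$,
$$H=O\big(kk'h/\mu^{3/4-\varepsilon}\big)=O\big(\mu^{1/4+\varepsilon}(kh+k'h+kk')\big).$$

(b) For the parameters (1), $H=O(n^{\omega_F(a,b,c)+\varepsilon})$.

The verifier uses $O(\log(nkk'))$ field operations per update and per help word, and $O(v)$ at the end. The constants in (a), and in (b) with $\bar\omega$ in place of $\omega_F$, are independent of $F$.

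Part (a) improves [DTV15] by the factor $\mu^{3/4-\varepsilon}$. By (2), part (b) has the **optimal exponent among all schemes** over finite fields of polynomial size whenever one of $1/a,1/b,1/c$ is at least the sum of the other two.

Our second result shows that the matrix multiplication exponent is inherent for *algebraic* schemes, defined in Section 3. Their words are complex numbers, and their verifiers use arithmetic and zero tests. They may use any amount of time, nonlinear sketches and two-sided error. The schemes of [DTV15], [CH18] and Theorem 1 are all algebraic when run over $\mathbb C$.

Write $\langle k,h,k'\rangle$ for the matrix multiplication tensor, $R$ for tensor rank, and $\tilde R(T)=\lim_t R(T^{\otimes t})^{1/t}$ for asymptotic rank.

**Theorem 2.** Every algebraic scheme satisfies
$$H\ \ge\ \min\Big\{\tfrac14\,n\max(k,k'),\ \ \tfrac1{16}\,\tilde R\big(\langle k,\lceil n/V\rceil,k'\rangle\big)\Big\}.$$

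**Corollary 3.** For the parameters (1) and space $O(v)$, the infimum of the help exponents of algebraic schemes is exactly
$$\min\{\omega_{\mathbb C}(a,b,c),\ L(a,1,c)\}.$$
It equals $L(a,b,c)$ for all $a,b,c$ if and only if $\omega=2$.

Our last scheme uses the positivity of sums of squares, which is unavailable over $\mathbb C$.

**Theorem 4.** Take the parameters (1) with $b\le1/2$, and fix $\varepsilon>0$. For integer matrices with entries bounded by $\mathrm{poly}(n)$, there is a scheme with $O(\log n)$-bit words, space $O(v)$, and help
$$O\big((k+n)k'+n^{\bar\omega(b,a,b)+\varepsilon}\big).$$
In particular, if $a=1$ and $c>b+b^2/4$, then help $O(kk')$, the size of the answer, suffices.

The table gives some exponents of $H$, omitting $\varepsilon$. The last column holds for all schemes.

| $k$ | $k'$ | space | previous | new | lower bound |
|---|---|---|---|---|---|
| $n^{1/2}$ | $n^{1/2}$ | $n^{1/2}$ | $3/2$ | $9/8$ (Theorem 1) | $1$ |
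| $n$ | $n^{1/3}$ | $n^{1/2}$ | $11/6$ | $3/2$ (Theorem 1) | $3/2$ |
| $n^{2/3}$ | $n^{2/3}$ | $n^{2/3}$ | $5/3$ | $4/3$ (Theorem 1) | $4/3$ |
| $n$ | $n^{3/5}$ | $n^{1/2}$ | $2$ | $8/5$ (Theorem 4) | $8/5$ |

**Borrowed ideas.** Interpolating polynomials through a bilinear algorithm appears in [BK16] and [YMA20]. Mixed Hessians were used for communication lower bounds by Abelson [Abe80]; see also [Gri07, BDHLM26]. Our use of Borel-fixed subspaces follows Landsberg and Michałek [LM17]. Cancelling a common tensor factor is standard in Strassen's asymptotic theory [Str88].

## 2. Proof of Theorem 1

Indices in this section start at $0$.

**Definition.** A *$(k,h,k')$-code of length $D$* consists of polynomials $u_{ix},w_{xj}\in F[X]$ and linear functionals $\lambda_{ij}$ on the polynomials of degree less than $D$, for $i<k$, $x<h$, $j<k'$. Every product $u_{i'x}w_{x'j'}$ must have degree less than $D$ and satisfy
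$$\lambda_{ij}(u_{i'x}w_{x'j'})=\begin{cases}1&\text{if }i=i',\ x=x',\ j=j',\\0&\text{otherwise.}\end{cases}\tag{3}$$

The $\lambda_{ij}$ are linearly independent by (3), so $D\ge kk'$.

**Lemma 5.**

1. There is a $(k,h,k')$-code of length $(2h-1)kk'$.
2. If $R(\langle k,h,k'\rangle)\le r\le|F|$, there is one of length $2r-1$.
3. A $(k_1,h_1,k_1')$-code of length $D_1$ and a $(k_2,h_2,k_2')$-code of length $D_2$ give a $(k_1k_2,h_1h_2,k_1'k_2')$-code of length $D_1D_2$.

*Proof.* (1) Take $u_{ix}=X^{x+(2h-1)i}$ and $w_{xj}=X^{h-1-x+(2h-1)kj}$. Let $\lambda_{ij}$ extract the coefficient of $X^{h-1+(2h-1)(i+kj)}$.

(2) A rank decomposition gives scalars such that $\sum_{s<r}p^s_{i'x}\,q^s_{x'j'}\,g^s_{ij}$ equals the right side of (3). Choose distinct $\theta_0,\dots,\theta_{r-1}\in F$. Interpolate polynomials of degree less than $r$ with $u_{ix}(\theta_s)=p^s_{ix}$ and $w_{xj}(\theta_s)=q^s_{xj}$. Set $\lambda_{ij}(f)=\sum_s g^s_{ij}f(\theta_s)$.

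(3) Write $i=i_1+k_1i_2$, and split $x$ and $j$ likewise. Put
$$u_{ix}(X)=u^{(1)}_{i_1x_1}(X)\,u^{(2)}_{i_2x_2}(X^{D_1}),$$
and define $w_{xj}$ in the same way. For $d_1<D_1$ and $d_2<D_2$, put
$$\lambda_{ij}(X^{d_1+D_1d_2})=\lambda^{(1)}_{i_1j_1}(X^{d_1})\,\lambda^{(2)}_{i_2j_2}(X^{d_2}).$$
The products $uw$ have degree less than $D_1D_2$. The left side of (3) is the product of the corresponding expressions for the two codes. ∎

### From a code to a scheme

Fix a code of length $D$. The verifier picks $\rho$ uniformly from a set of $nD$ field elements, passing to an extension of $F$ if necessary.

Pad the inner dimension to $hv$ and index it by pairs $(x,y)$ with $x<h$ and $y<v$. Define
$$\alpha_y=\sum_{i,x}A_{i,(x,y)}u_{ix},\qquad \beta_y=\sum_{x,j}B_{(x,y),j}w_{xj},\qquad s=\sum_y\alpha_y\beta_y.$$
Then $\deg s<D$, and (3) gives $\lambda_{ij}(s)=(AB)_{ij}$.

During the stream, the verifier maintains the $2v$ values $\alpha_y(\rho)$ and $\beta_y(\rho)$. Each update adds a multiple of some $u_{ix}(\rho)$ or $w_{xj}(\rho)$ to one of them.

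The prover sends $\hat C$ and the coefficients of a polynomial $\hat s=\sum_{d<D}\hat s_dX^d$. This takes at most $2D$ words. Put
$$\gamma_d(\sigma,\tau)=\sum_{i,j}\lambda_{ij}(X^d)\sigma^i\tau^j.$$
Using running sums, the verifier checks that
$$\hat s(\rho)=\sum_y\alpha_y(\rho)\beta_y(\rho)\qquad\text{and}\qquad \sum_{i,j}\hat C_{ij}\rho^{i+kj}=\sum_d\hat s_d\,\gamma_d(\rho,\rho^k).$$

The last sum equals $\sum_{i,j}\lambda_{ij}(\hat s)\rho^{i+kj}$. So both checks pass if $\hat s=s$ and $\hat C=AB$.

If $\hat s\ne s$, the first check passes for fewer than $D$ values of $\rho$. If $\hat s=s$ and $\hat C\ne AB$, the second passes for fewer than $kk'\le D$ values. The soundness error is therefore at most $1/n$.

### Choosing the code

A code for larger dimensions can be used after padding with zeros.

For (a), use (2) to choose a constant $m\ge2$ with $2R(\langle m,m,m\rangle)\le m^{9/4+\varepsilon}$. Let $M=m^t$ be the largest power of $m$ not exceeding $\mu$. Multiply $t$ copies of the $(m,m,m)$-code of Lemma 5(2) by the code of Lemma 5(1) for $(\lceil k/M\rceil,\lceil h/M\rceil,\lceil k'/M\rceil)$. The length is at most
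$$M^{9/4+\varepsilon}\cdot16\,khk'/M^3=O(khk'/\mu^{3/4-\varepsilon}).$$

For (b), put $e=\omega_F(a,b,c)+\varepsilon$. Choose a constant $m\ge2$ with
$$2R(\langle\lceil m^a\rceil,\lceil m^b\rceil,\lceil m^c\rceil\rangle)\le m^e.$$
The product of $\lceil\log_m n\rceil$ copies of the resulting code covers the dimensions (1), and has length at most $(mn)^e$.

The verifier need not store these codes. In a product code, $u$ and $w$ factor by definition, and
$$\gamma_{d_1+D_1d_2}(\sigma,\tau)=\gamma^{(1)}_{d_1}(\sigma,\tau)\,\gamma^{(2)}_{d_2}(\sigma^{k_1},\tau^{k_1'}).$$
For the code of Lemma 5(1), each of $u,w,\gamma$ is a monomial or zero. Processing one factor at a time therefore evaluates each of them in $O(1)$ words and $O(\log(nkk'))$ operations.

Finally, a rank decomposition over $\mathbb Q$ reduces modulo all but finitely many primes. For each remaining prime $p$, apply (2) over $\mathbb F_p$. Thus finitely many decompositions serve all fields, and the constants are uniform as claimed. ∎

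## 3. Proof of Theorem 2

### 3.1 Algebraic schemes

Every update and every help word is a *token*, consisting of a label from a finite set and one complex number. The label of an update names the entry it changes. Among the at most $H$ help tokens, $kk'$ are labelled as the entries of $\hat C$.

For streams of a given length, the verifier is a finitely supported distribution over finite computation trees. A tree has $V$ complex registers, initially zero. Each internal node does one of the following:

- it reads the next token's number into a register, and branches on its label or on the end of the input;
- it applies an arbitrary polynomial map $\mathbb C^V\to\mathbb C^V$ to the registers;
- it branches on whether a register is zero.

Leaves accept or reject. Completeness and soundness are as in Section 1, for all complex inputs and help. There is no bound on tree sizes, degrees or constants. We even allow help to be inserted anywhere in the stream and to depend on future updates.

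**Plan.** We view the help as a function of the input, defined implicitly by the verifier's zero tests. Differentiating these equations twice gives a bilinear algorithm. The equations may be degenerate, so we must perturb them first.

By transposing the problem, assume $k\ge k'$. We may also assume $H\le kn/4$, since otherwise the theorem holds.

### 3.2 The verifier's equations

Consider streams that list all entries of $A^{(0)}$, then of $A^{(1)},\dots,A^{(H)}$, and then of $B$, in a fixed order. Here $A=\sum_jA^{(j)}$. Let $z$ be the vector of all these numbers. Let $\pi\in\mathbb C^H$ be the help numbers, padded with unused coordinates if necessary.

A *type* specifies the positions and labels of the help tokens, together with one leaf in each tree, such that the accepting leaves have total probability at least $2/3$. There are finitely many types. The pairs $(z,\pi)$ of a given type form a set
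$$Z=\{(z,\pi):q_1=\dots=q_m=0,\ g\ne0\}.$$
The polynomials $q_i$ are the register contents found to be zero along the chosen paths. The polynomial $g$ is the product of those found to be nonzero.

By completeness, the projections of these sets cover the space of all $z$. Fix a type whose projection is Zariski dense. By soundness, $\hat C=AB$ throughout $Z$.

Some block $A^{(j)}$ is not interrupted by help. Call its variables $x$, and call the variables of $B$ $y$. Say that $p\in\mathbb C[z,\pi]$ is *narrow* if the matrix
$$\big(\partial^2p/\partial x_r\,\partial t\big)_{r,t},\qquad t\text{ ranging over all variables outside }x,$$
has rank at most $2V$ at every point over every extension field of $\mathbb C$.

**Lemma 6.** Every $q_i$ is narrow.

*Proof.* A polynomial tested before the block does not depend on $x$. Any other tested polynomial has the form $q=G(f(x,\sigma),\mathbf t)$, where:

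- $\mathbf t$ lists the variables outside $x$;
- $\sigma=\sigma(\mathbf t)$ is the register vector just before the block;
- $f$ is the register vector at the end of the block, or at the test if that comes first.

Thus $\nabla_xq=\sum_{i=1}^VG_i\nabla_xf_i$, where $G_i$ is the $i$th partial derivative of $G$ evaluated at $(f,\mathbf t)$. For any variable $t$ outside $x$, the chain rule gives
$$\partial_t\nabla_xq=\sum_{i=1}^V(\partial_tG_i)\,\nabla_xf_i+\sum_{j=1}^V(\partial_t\sigma_j)\sum_{i=1}^VG_i\,\nabla_x\frac{\partial f_i}{\partial\sigma_j}.$$
Every column is therefore a combination of the same $2V$ vectors. ∎

Let $K$ be the algebraic closure of $\mathbb C(z)$. Regard the coordinates of $z$ as elements of $K$, and put
$$Y=\{\pi\in K^H:q_1=\dots=q_m=0,\ g\ne0\}.$$

The set $Y$ is nonempty. Otherwise the Nullstellensatz, after clearing denominators, would put $d(z)g^e$ in the ideal $(q_1,\dots,q_m)\subseteq\mathbb C[z,\pi]$ for some nonzero polynomial $d$ and some $e$. Then $d$ would vanish on the dense projection of $Z$, which is impossible.

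Also by the Nullstellensatz, a power of each $g\cdot(\hat C-AB)_{ij}$ lies in this ideal. Hence $\hat C=AB$ on $Y$.

If $Y$ is infinite, some coordinate $\pi_l$ takes infinitely many values on it. By Chevalley's theorem it takes all but finitely many values in $K$, so it takes some value $\kappa\in\mathbb C$. Add the equation $\pi_l-\kappa=0$, which is narrow. After at most $H$ such steps, $Y$ is finite and nonempty.

We now have a finite set $\mathcal P$ of narrow polynomials, and an **isolated** common zero $\pi^0\in K^H$ of $\mathcal P$ whose $\hat C$-coordinates equal $AB$.

### 3.3 Perturbing the equations

Put $K_0=K$, and let $K_i$ be the field of Puiseux series in a new variable $\tau_i$ over $K_{i-1}$. Each $K_i$ is algebraically closed, by the Newton–Puiseux theorem.

Put $O_0=K$. Let $O_i\subset K_i$ consist of the series with no negative exponents whose constant term lies in $O_{i-1}$. By induction, $O_i$ is a valuation ring: it contains $f$ or $1/f$ for every nonzero $f\in K_i$.

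Write $E=K_H$ and $O=O_H$. Taking constant terms repeatedly gives a $K$-algebra homomorphism $\lim:O\to K$.

**Lemma 7.** There are $p_1,\dots,p_H\in\mathcal P$, positive integers $e_1,\dots,e_H$, and $\theta\in O^H$ such that:

1. $\lim\theta=\pi^0$;
2. $p_i(z,\theta)=\tau_i^{e_i}$ for every $i$;
3. the Jacobian $(\partial p_i/\partial\pi_l)$ is invertible at $(z,\theta)$.

*Proof.* We first construct irreducible $K$-varieties
$$K^H=W_H\supset W_{H-1}\supset\dots\supset W_0=\{\pi^0\},\qquad\dim W_i=i.$$
Suppose $W_i$ contains $\pi^0$ and $i>0$. Since $\pi^0$ is isolated, some $p_i\in\mathcal P$ is not identically zero on $W_i$. By Krull's principal ideal theorem, $W_i\cap\{p_i=0\}$ has pure dimension $i-1$. Let $W_{i-1}$ be a component of it through $\pi^0$.

Next we construct points $\pi^i\in W_i(K_i)\cap O_i^H$ with $p_j(\pi^i)=\tau_j^{e_j}$ for all $j\le i$. Given $\pi^{i-1}$, consider the following variety over $K_{i-1}$:
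$$\Gamma=W_i\cap\{p_j=\tau_j^{e_j}\text{ for all }j<i\}.$$
It contains $\pi^{i-1}$. It is cut out of $W_i$ by $i-1$ equations, so each of its components has dimension at least $1$.

On the other hand, $\Gamma\cap\{p_i=0\}$ is finite. Indeed, it is a fibre of the $K$-morphism
$$(p_1,\dots,p_{i-1}):W_i\cap\{p_i=0\}\longrightarrow\mathbb A^{i-1}.$$
The source has dimension $i-1$, and the fibre lies over a point whose coordinates are algebraically independent over $K$.

Choose an irreducible curve in $\Gamma$ through $\pi^{i-1}$. On this curve, $p_i$ vanishes at $\pi^{i-1}$ but not identically. A branch of the curve gives a point $\pi^i$ of $\Gamma$ with coordinates in $K_{i-1}[[\tau_i]]$ and constant term $\pi^{i-1}$.

The series $p_i(\pi^i)$ is $\tau_i^{e_i}$ times a unit, for some $e_i\ge1$. The unit has an $e_i$th root, so after reparametrizing we have $p_i(\pi^i)=\tau_i^{e_i}$. This completes the induction.

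Set $\theta=\pi^H$. Parts 1 and 2 hold by construction.

The $H$ values $p_i(\theta)$ are algebraically independent over $K$. Hence so are the polynomials $p_i$, and so are the $H$ coordinates of $\theta$. In characteristic zero, the first fact makes the Jacobian determinant a nonzero element of $K[\pi]$. The second shows that it does not vanish at $\theta$. ∎

### 3.4 Extracting a bilinear algorithm

A *restriction* of a bilinear map is obtained by applying linear maps to its two inputs and its output. Write $T\trianglelefteq S$ if $T$ lies in the Zariski closure of the restrictions of $S$. Let $\langle r\rangle$ denote $r$ independent scalar multiplications.

We use two standard facts over algebraically closed fields [BCS97, Chapters 15 and 20]:

- $\trianglelefteq$ is transitive and is preserved by tensor products;
- $T\trianglelefteq\langle r\rangle$ implies $\tilde R(T)\le r$ (Bini's theorem).

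The field $K$ is abstractly isomorphic to $\mathbb C$, so matrix multiplication has the same ranks over both.

Put $I=\langle1,2V,1\rangle$ and $S=\langle H\rangle\otimes I$. Thus $S$ computes $H$ independent inner products of length $2V$. For a subspace $U$ of $k\times n$ matrices, let $T_U$ be matrix multiplication with its first argument restricted to $U$.

**Lemma 8.** There is a subspace $U_0\subseteq K^{k\times n}$ of codimension $H$ with $T_{U_0}\trianglelefteq S$.

*Proof.* The derivations $\partial/\partial x_r$ and $\partial/\partial y_s$ of $\mathbb C(z)$ extend uniquely to $K$. Extend them coefficientwise to $E$, and call them $\delta_r$ and $\delta'_s$. They kill every $\tau_i$, preserve $O$, and commute with $\lim$.

Let $p$ be one of the polynomials of Lemma 7. Applying $\delta_r$ to part 2 of that lemma gives
$$p_{x_r}+\sum_lp_{\pi_l}\,\delta_r\theta_l=0.$$
Here subscripts on $p$ denote partial derivatives evaluated at $(z,\theta)$. Applying $\delta'_s$ then gives
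$$\Big(p_{x_ry_s}+\sum_lp_{x_r\pi_l}\,\delta'_s\theta_l\Big)+\sum_l(\delta'_sp_{\pi_l})\,\delta_r\theta_l+\sum_lp_{\pi_l}\,\delta'_s\delta_r\theta_l=0.\tag{4}$$

The $H$ linear conditions $\sum_r\dot A_r\,\delta_r\theta_l=0$, one for each $l$, hold on some subspace $U\subseteq E^{k\times n}$ of codimension exactly $H$. Define bilinear forms
$$M_l(\dot A,\dot B)=\sum_{r,s}(\delta'_s\delta_r\theta_l)\,\dot A_r\dot B_s.$$
Their coefficients lie in $O$.

Multiply (4) by $\dot A_r\dot B_s$ and sum over $r,s$, with $\dot A\in U$. The middle term vanishes. The term in parentheses gives a form of rank at most $2V$, because $p$ is narrow. So for each $i$, the form
$$\sum_l(p_i)_{\pi_l}M_l$$
has rank at most $2V$ on $U\times E^{n\times k'}$.

The Jacobian is invertible. Hence on this space every $M_l$ is a linear combination of the same $H$ forms of rank at most $2V$. In other words, the bilinear map $(M_l)_l$ on $U\times E^{n\times k'}$ is a restriction of $S$.

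Keep only the outputs $l$ that correspond to entries $\hat C_{ij}$. For such $l$ we have $\lim\theta_l=(AB)_{ij}$, and therefore
$$(\lim M_l)(\dot A,\dot B)=(\dot A\dot B)_{ij}.$$

To take the limit of $U$, choose a matrix whose columns form a basis of it. Since $O$ is a valuation ring, some nonzero maximal minor $\Delta$ has $\Delta'/\Delta\in O$ for all maximal minors $\Delta'$. Multiply on the right by the inverse of the corresponding submatrix. By Cramer's rule, we get a basis matrix $P$ with entries in $O$ that contains an identity submatrix of full size. So the image $U_0$ of $\lim P$ has codimension $H$.

The map $(\xi,\dot B)\mapsto(M_l(P\xi,\dot B))_l$ has coefficients in $O$ and is a restriction of $S$ over $E$. The restrictions of $S$ are parametrized polynomially. So every polynomial over $K$ that vanishes on all restrictions over $K$ also vanishes on this map. Applying $\lim$, it vanishes on the limit map, which is $T_{U_0}$. ∎

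### 3.5 Removing the subspace and the inner product

Consider the set of all subspaces $U\subseteq K^{k\times n}$ of codimension $H$ with $T_U\trianglelefteq S$. It is nonempty by Lemma 8. It is closed in the Grassmannian, because the condition is closed in each standard affine chart. It is stable under $U\mapsto g_1Ug_2^{\mathsf T}$ for invertible $g_1,g_2$, because this replaces $T_U$ by an isomorphic map.

Borel's fixed point theorem says that a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point. So our set contains a subspace $U$ that is stable under all pairs of invertible upper triangular matrices.

The diagonal pairs act on the matrix units $E_{ij}$ by distinct characters, so $U$ is spanned by matrix units. By triangular stability, $E_{ij}\in U$ implies $E_{i'j'}\in U$ for all $1\le i'\le i$ and $1\le j'\le j$.

If $E_{\lceil k/2\rceil,\lceil n/2\rceil}$ were not in $U$, then $U$ would omit at least
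$$(\lfloor k/2\rfloor+1)(\lfloor n/2\rfloor+1)>kn/4\ge H$$
matrix units. This is impossible, so $U$ contains the whole upper left block, and
$$\langle\lceil k/2\rceil,\lceil n/2\rceil,k'\rangle\trianglelefteq\langle H\rangle\otimes I.\tag{5}$$

Let $h_0=\lfloor n/(4V)\rfloor$. If $h_0=0$, then $\lceil n/V\rceil\le4$. In that case $\tilde R(\langle k,\lceil n/V\rceil,k'\rangle)\le4kk'\le4H$, and we are done.

Otherwise put $T=\langle\lceil k/2\rceil,h_0,k'\rangle$. Since $2Vh_0\le n/2$, relation (5) gives $T\otimes I\trianglelefteq\langle H\rangle\otimes I$. Apply this $t$ times, reusing the single factor $I$:
$$T^{\otimes t}\trianglelefteq T^{\otimes t}\otimes I\trianglelefteq\langle H^t\rangle\otimes I\trianglelefteq\langle2VH^t\rangle.$$
Thus $\tilde R(T)^t\le2VH^t$ for every $t$, and so $\tilde R(T)\le H$.

Finally, $\lceil n/V\rceil\le4(h_0+1)\le8h_0$. Hence
$$\tilde R(\langle k,\lceil n/V\rceil,k'\rangle)\le R(\langle2,8,1\rangle)\,\tilde R(T)\le16H.$$
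This proves Theorem 2. ∎

### 3.6 Proof of Corollary 3

Theorem 1 achieves every exponent above $\omega_{\mathbb C}(a,b,c)$.

The scheme of [CH18] achieves $L(a,1,c)$. We recall it to show that it is algebraic. For each $l$, the prover repeats column $l$ of $A$ and row $l$ of $B$. The verifier checks the repetition with polynomial fingerprints. It also checks, at a random $\rho$, that
$$\sum_l\Big(\sum_iA_{il}\rho^i\Big)\Big(\sum_jB_{lj}\rho^{kj}\Big)=\sum_{i,j}\hat C_{ij}\rho^{i+kj}.$$

For the lower bound, let $V=O(n^{1-b})$. For some $N=\Omega(n)$, the dimensions of $\langle k,\lceil n/V\rceil,k'\rangle$ are at least $N^a,N^b,N^c$. Its $t$th tensor power then has dimensions at least $N^{ta},N^{tb},N^{tc}$. So its asymptotic rank is at least $N^{\omega_{\mathbb C}(a,b,c)}$. Theorem 2, together with $H\ge kk'$, gives
$$H=\Omega\big(n^{\min\{\omega_{\mathbb C}(a,b,c),\,L(a,1,c)\}}\big).$$

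If $\omega=2$, splitting into square blocks gives $\omega_{\mathbb C}(a,b,c)=L(a,b,c)\le L(a,1,c)$. Conversely, at $a=b=c=1/2$ the optimal exponent is $\omega/2$, while $L(a,b,c)=1$. ∎

## 4. Proof of Theorem 4

We certify the single equation $\|AB-\hat C\|^2=0$, in the Frobenius norm. The prover repeats $B$, so only the Gram matrix of $A$ needs a code.

Let $M=\mathrm{poly}(n)$ bound the absolute values of the entries. Work modulo a prime $P>kk'(2nM^2)^2$ of sufficiently large polynomial size. The verifier picks $\rho\in\mathbb F_P$ uniformly.

Section 2 gives an $(h,k,h)$-code $(u_{xi},w_{ix'},\lambda_{xx'})$ of length $D=O(n^{\bar\omega(b,a,b)+\varepsilon})$. Index the inner dimension by pairs $(x,y)$ as before, and put
$$\alpha_y=\sum_{i,x}A_{i,(x,y)}u_{xi},\qquad\alpha'_y=\sum_{i,x}A_{i,(x,y)}w_{ix},\qquad\alpha''_y=\sum_{i,x}A_{i,(x,y)}X^{i+kx}.$$
During the stream, the verifier maintains the values of these $3v$ polynomials at $\rho$, and a polynomial fingerprint of $B$.

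For each $j$ in turn, the prover sends column $j$ of a claimed copy $\hat B$ of $B$, followed by column $j$ of $\hat C$. The verifier checks that their entries are integers bounded by $M$ and $nM^2$ respectively. It compares the fingerprints of $\hat B$ and $B$, and computes $\|\hat C\|^2$. It remains to certify the other two terms of
$$\|A\hat B-\hat C\|^2=\|A\hat B\|^2-2\langle A\hat B,\hat C\rangle+\|\hat C\|^2.\tag{6}$$

**The first term.** Define
$$\xi_{xj}=\sum_y\hat B_{(x,y),j}\,\alpha_y,\qquad \xi'_{xj}=\sum_y\hat B_{(x,y),j}\,\alpha'_y,\qquad \ell_{xx'}=\sum_{d<D}\lambda_{xx'}(X^d)X^{D-1-d}.$$
By (3), $\lambda_{xx'}(\alpha_y\alpha'_{y'})=\sum_iA_{i,(x,y)}A_{i,(x',y')}$. Therefore the polynomial
$$s_1=\sum_{j,x,x'}\ell_{xx'}\,\xi_{xj}\,\xi'_{x'j}$$
has degree less than $2D$, and its coefficient of $X^{D-1}$ is
$$\sum_{j,x,x'}\lambda_{xx'}(\xi_{xj}\xi'_{x'j})=\|A\hat B\|^2.$$

**The second term.** The polynomial
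$$s_2=\sum_j\Big(\sum_{x,y}\hat B_{(x,y),j}\,\alpha''_y\,X^{k(h-1-x)}\Big)\Big(\sum_i\hat C_{ij}X^{k-1-i}\Big)$$
has degree less than $2kh$. The product $A_{i',(x',y)}\hat B_{(x,y),j}\hat C_{ij}$ appears in it with exponent $kh-1+(i'+kx')-(i+kx)$. So its coefficient of $X^{kh-1}$ is $\langle A\hat B,\hat C\rangle$.

**Verification.** While reading column $j$, the verifier accumulates the $2h$ values $\xi_{xj}(\rho)$ and $\xi'_{xj}(\rho)$. It also accumulates the two bracketed factors of $s_2$ at $\rho$. It adds the column's contributions to $s_1(\rho)$ and $s_2(\rho)$, and then reuses the space. Each $\ell_{xx'}(\rho)$ is computable in $O(1)$ words from the product structure of the code. The total space is $O(v+h)=O(v)$, since $b\le1/2$.

The prover now sends the coefficients of $s_1$ and $s_2$. The verifier tests both polynomials at $\rho$ and reads off the two coefficients above. It accepts if all tests pass and the resulting value of (6) is zero modulo $P$.

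An honest prover is always accepted. For soundness, note that the help is independent of $\rho$. So a false $\hat B$, $s_1$ or $s_2$ is detected except with probability $O((nk'+D+kh)/P)\le1/n$. If all three are correct, then (6) is an integer in $[0,P)$. It vanishes modulo $P$ only if $\hat C=AB$.

The help has length $O(nk'+kk'+D+kh)$. This is within the stated bound, because $\bar\omega(b,a,b)\ge a+b$. For $a=1$, formula (2) gives $\bar\omega(b,1,b)=1+b+b^2/4$, and taking $\varepsilon$ small proves the last assertion. ∎

The same scheme works over prime fields of polynomial size, for streams of polynomial length: lift the updates to integers and reduce the answer at the end.

## 5. What remains open

Theorem 2 is proved only for algebraic verifiers. The restriction may matter, since in part of its range Theorem 4 beats the best known algebraic bound.

For unrestricted verifiers, a gap of at most $\mu^{1/4+\varepsilon}$, up to logarithmic factors, remains outside the optimal ranges above. By Theorem 1, raising the general lower-bound exponent $L(a,b,c)$ anywhere, over a fixed finite field $F$, would prove $\omega_F(1,1,1)>2$. By Corollary 3, attaining it everywhere with algebraic schemes would prove $\omega=2$.
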